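\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\w}{\omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[A short proof of the Miyaoka--Yau inequality]{A short proof of the Miyaoka--Yau inequality\\ for minimal K\"ahler klt spaces}
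\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler klt space whose canonical class is nef. We give a short proof of the orbifold Miyaoka--Yau inequality for $X$, a theorem of C.~Zhang, S.~Zhang and X.~Zhang.

The proof has two steps, both carried out on an orbifold modification of $X$. A heat flow shows that the failure of the inequality is controlled by the $L^1$ norm of $\Ric\w+\w$, for any K\"ahler metric $\w$. The Aubin--Yau equation and an elementary energy bound then make this norm small. No stability theory and no uniform $L^\infty$ estimate for Monge--Amp\`ere potentials is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Miyaoka--Yau inequality on singular K\"ahler spaces}
A compact K\"ahler manifold $X$ of dimension $n$ with ample canonical bundle satisfies
\[
 \Bigl(2c_2(X)-\frac{n}{n+1}c_1(X)^2\Bigr)\cdot K_X^{n-2}\geq0.
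\]
Yau \cite{Yau77} derived this from the K\"ahler--Einstein metric, and Miyaoka \cite{Miy77} treated surfaces of general type algebraically. The inequality was carried over to projective minimal models with klt singularities by Greb--Kebekus--Peternell--Taji \cite{GKPT19} and Guenancia--Taji \cite{GT22}.

For a compact K\"ahler space $(X,\w_X)$ with $K_X$ nef, let $v(K_X)$ be the largest $k\leq n$ with $K_X^k\cdot[\w_X]^{n-k}>0$. Our purpose is to give a new proof of the following theorem of Zhang--Zhang--Zhang.

\begin{theorem}[{Orbifold Miyaoka--Yau inequality, \cite[Theorem 1.1]{ZZZ25}}]\label{thm-main}
Suppose that $X$ is a compact K\"ahler klt space of dimension $n\geq2$ and that $K_X$ is nef. Put $i=\min(v(K_X),n-2)$. Then the orbifold Chern classes of $X$ satisfy
\begin{equation}\label{eq-main}
 \Bigl(2\widehat c_2(X)-\frac{n}{n+1}\widehat c_1(X)^2\Bigr)\cdot K_X^{i}\cdot[\w_X]^{n-2-i}\geq0
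\end{equation}
for every K\"ahler form $\w_X$ on $X$.
\end{theorem}

The smooth case is due to Liu \cite{Liu20}, and the case $K_X\equiv0$ to Claudon--Graf--Guenancia \cite{CGG24}. The proof in \cite{ZZZ25} goes through a Bogomolov--Gieseker (BG) inequality for reflexive Higgs sheaves, with an error term expressed by Harder--Narasimhan (HN) slopes. It uses spectral covers, $L^p$-approximate critical Hermitian structures, the behaviour of HN filtrations as the polarization degenerates, and a slope bound based on Ko\l odziej's estimate.

Iwai--Jinnouchi--Zhang \cite[Corollary 1.4]{IJZ26} gave a second, more algebraic proof in their work on Miyaoka's inequality. Their method combines bounds for minimal slopes, the orbifold Grothendieck--Riemann--Roch formula, Langer's Chern number calculations, and a BG inequality for semistable sheaves on singular spaces; for inequalities of the last kind see also \cite{Ou25,GP26}. Both proofs thus rest on the Donaldson--Uhlenbeck--Yau correspondence between stability and metrics.

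\subsection{A Chern number inequality with an $L^1$ error term}
In \cite{ZZZ25}, metrics are used to bound slopes, and the slope bounds are then used to construct better metrics. We pass from the first metrics to the second directly, so that subsheaves never appear. Write $\Av_\w(u)=\int u\,\w^n/\int\w^n$.

\begin{theorem}[$L^1$ Miyaoka--Yau inequality]\label{thm-L1}
Let $Y$ be a compact K\"ahler orbifold of dimension $n\geq2$, and let $A$ be a K\"ahler class. Every K\"ahler form $\w\in2\pi A$ satisfies
\[
 \Bigl(2c_2(Y)-\frac{n}{n+1}c_1(Y)^2\Bigr)\cdot A^{n-2}
 \geq-\frac{A^n}{n^2}\bigl(\Av_\w|\Ric\w+\w|_\w\bigr)^2.
\]
\end{theorem}

The Chern--Weil formula gives this with the $L^2$ norm in place of the $L^1$ norm. Along the Donaldson--Simpson heat flow, the norm of the mean curvature is a subsolution of the scalar heat equation, and heat tends to its average. This replaces $L^2$ by $L^1$. The flow is not required to converge, and the resulting constant does not depend on the geometry of $\w$.

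The advantage of $L^1$ is that the $L^1$ norm of a closed semipositive $(1,1)$-form is bounded by an intersection number. On an orbifold modification of $X$ we solve the Aubin--Yau equation so that $\Ric\w+\w$ is a difference of closed forms which are semipositive up to a small error. Theorem~\ref{thm-main} follows by taking limits of intersection numbers.

\begin{remark}[Sources of the ideas]
The Higgs bundle $\mO\oplus T$, its Chern--Weil formula and the evolution equation for the mean curvature come from Simpson \cite{Sim88}, who extended Donaldson's flow \cite{Don85}. Bando--Siu \cite{BS94} used the heat equation to control the mean curvature by its initial $L^1$ norm; see \cite{LZZ17} for Higgs sheaves. Tian--Wang \cite{TW15} use the Ricci flow in a similar spirit on metrics which are almost Einstein in $L^1$. The metrics of Section~\ref{sec-metrics} are of the kind introduced by Enoki \cite{Eno88} and Guenancia \cite{Gue16} and used in \cite{GT22,ZZZ25}. The error term in that section is handled in \cite{ZZZ25}, following \cite[Claim 9.5]{GGK19}, by $L^\infty$ and capacity estimates. We use instead a Cauchy--Schwarz argument familiar from the theory of finite energy potentials (cf.\ \cite{BBGZ13}). The final expansion in $\delta$ follows \cite{Liu20,ZZZ25}.

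Our contribution is to observe that Theorem~\ref{thm-L1} has a direct proof, and that together with an energy bound it suffices.
\end{remark}

\begin{remark}[What is quoted]
Besides standard K\"ahler geometry and linear elliptic and parabolic theory, we use two results: the Aubin--Yau theorem on orbifolds, and the existence of an orbifold modification of a klt space \cite{GK20,KO25}. The latter is already used in \cite{ZZZ25,IJZ26} to define the left side of \eqref{eq-main}. We neither use nor reprove the BG inequality for general reflexive Higgs sheaves \cite[Theorem 1.2]{ZZZ25}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec-prelim} transfers the problem to an orbifold. Theorem~\ref{thm-L1} is proved in Section~\ref{sec-flow}, and the metrics to which it is applied are constructed in Section~\ref{sec-metrics}. Section~\ref{sec-proof} deduces Theorem~\ref{thm-main} and notes an extension to log canonical singularities.

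\section{Conventions and background}\label{sec-prelim}

\subsection{K\"ahler orbifolds}
Spaces and orbifolds are connected, and orbifolds are effective. On an orbifold, smooth functions, forms and bundles are understood in the uniformizing charts. Stokes' formula, Chern--Weil theory, the $\p\bp$-lemma, the maximum principle and linear elliptic and parabolic theory hold on compact K\"ahler orbifolds as on manifolds. A class is nef if it is a limit of K\"ahler classes. We use the same letter for a divisor and its class.

We write $\w=\im g_{j\bar k}dz^j\wedge d\bar z^k$, $\Lambda(\im a_{j\bar k}dz^j\wedge d\bar z^k)=g^{j\bar k}a_{j\bar k}$ and $\Box=\Lambda\ddb$. The form $\Ric\w=-\ddb\log\det g$ lies in $-2\pi K_Y$. Norms are Hilbert--Schmidt norms in unitary frames, so a real $(1,1)$-form $\gamma$ satisfies
\begin{equation}\label{eq-trace}
 (\Lambda\gamma)\,\w^n=n\,\gamma\wedge\w^{n-1},\qquad\text{and}\qquad |\gamma|_\w\leq\Lambda\gamma\quad\text{if }\gamma\geq0.
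\end{equation}

\begin{theorem}[{Aubin--Yau \cite{Aub78,Yau78}; see \cite{Fau19} for orbifolds}]\label{thm-AY}
Let $(Y,\w_0)$ be a compact K\"ahler orbifold and $G$ a smooth real function. There is a smooth function $\varphi$ such that $\w=\w_0+\ddb\varphi$ is K\"ahler and $\w^n=e^{\varphi+G}\w_0^n$.
\end{theorem}

\subsection{Orbifold modifications and Chern classes}
Let $(X,\w_X)$ be as in Theorem~\ref{thm-main}. Being klt, $X$ has quotient singularities in codimension $2$, that is, outside an analytic set of codimension at least $3$ \cite[Lemma 5.8]{GK20}.

\begin{theorem}[{Koll\'ar--Ou \cite[Theorem 1 and Complement 2]{KO25}}]\label{thm-KO}
Let $X$ be a compact normal space with quotient singularities in codimension $2$. There is a projective bimeromorphic morphism $f:Y\to X$ such that $Y$ has only quotient singularities, $f$ is an isomorphism over the complement of an analytic set $Z$ of codimension at least $3$, and $-N$ is $f$-ample for some effective divisor $N$.
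\end{theorem}

Fix such an $f$. Give $Y$ the orbifold structure whose charts are unramified in codimension $1$, and identify $U=X\setminus Z$ with $f^{-1}(U)$. Since $\dim_\R Z\leq2n-6$, the map $H^k_c(U,\R)\to H^k(X,\R)$ is an isomorphism for $k\geq2n-4$. A class $\sigma$ of such a degree is therefore represented by a closed orbifold form $\sigma_c$ with compact support in $U$. Extended by zero, $\sigma_c$ represents $f^*\sigma$ on $Y$.

\begin{definition}[{Orbifold Chern classes, \cite{GK20}}]
For $\sigma\in H^{2n-4}(X,\R)$, set
\[
 \widehat c_2(X)\cdot\sigma=\int_Uc_2(T_U)\wedge\sigma_c,\qquad
 \widehat c_1(X)^2\cdot\sigma=\int_Uc_1(T_U)^2\wedge\sigma_c.
\]
\end{definition}

These numbers can be computed by pairing $f^*\sigma$ with any classes on $Y$ which restrict to $c_2(T_U)$ and $c_1(T_U)^2$. The Chern classes of the reflexive pull-back of the tangent sheaf of $X$ give the definition in \cite{ZZZ25}. We take those of the orbi-bundle $T_Y$. With $M:=2c_2(Y)-\frac n{n+1}c_1(Y)^2$, this gives
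\begin{equation}\label{eq-transfer}
 \Bigl(2\widehat c_2(X)-\frac{n}{n+1}\widehat c_1(X)^2\Bigr)\cdot\sigma=M\cdot f^*\sigma.
\end{equation}
For the same reason, every divisor $D$ supported in $f^{-1}(Z)$ satisfies
\begin{equation}\label{eq-exceptional}
 D\cdot f^*\sigma=0\qquad\text{for all }\sigma\in H^{2n-2}(X,\R).
\end{equation}

\subsection{Positivity and discrepancies}
Put $L=f^*K_X$ and $W=f^*[\w_X]$.

\begin{lemma}\label{lem-positivity}
For small $c>0$, the class $\eta=W-cN$ is K\"ahler on the orbifold $Y$. The classes $L$ and $W$ are nef, and $L^k=0$ in $H^{2k}(Y,\R)$ for $k>v(K_X)$.
\end{lemma}

\begin{proof}
Since $-N$ is $f$-ample, $\eta$ contains a K\"ahler form $\gamma$ of the complex space $Y$ when $c$ is small. The usual correction makes it an orbifold K\"ahler form. Take finitely many charts, with coordinates $z_a$ in which the local groups are unitary. Take cut-off functions $\chi_a$ supported in their images, smooth on the complex space $Y$ and without common zero. The forms $\im\p\chi_a\wedge\bp\chi_a$ and $\pm\ddb\chi_a$ are bounded above by a multiple of $\gamma$, so Cauchy--Schwarz gives
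\[
 \ddb(\chi_a^2|z_a|^2)\geq\tfrac12\chi_a^2\,\ddb|z_a|^2-C\gamma.
\]
Hence $\gamma+c'\sum_a\ddb(\chi_a^2|z_a|^2)$ is positive in every chart for small $c'>0$.

K\"ahler forms on $X$ pull back to smooth semipositive forms in the charts, so $W$ and $L$ are nef. Let $v(K_X)<k\leq n$. The class $W-\eta$ is effective, and thus nonnegative on products of $n-1$ nef classes. Replacing $\eta$ by $W$ one factor at a time, we get
\[
 0\leq L^k\cdot\eta^{n-k}\leq L^k\cdot W^{n-k}=0.
\]
If $\gamma_t\in L+t\eta$ are K\"ahler forms, the mass of the positive forms $\gamma_t^k$ therefore tends to $0$ as $t\to0$. So $L^k$ pairs to zero with every closed form.
\end{proof}

Write $K_Y=L+D_+-D_-$, where $D_\pm$ are the positive and negative parts of the discrepancy $\Q$-divisor. They are supported in $f^{-1}(Z)$. Choose $m\geq1$ such that $mK_X$ and $mD_\pm$ are Cartier. Let $s_\pm$ be defining sections of $mD_\pm$, choose smooth metrics on $\mO_Y(mD_\pm)$, and put
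\begin{equation}\label{eq-Q}
 Q=\bigl(|s_+|^2/|s_-|^2\bigr)^{1/m}.
\end{equation}

\begin{lemma}\label{lem-klt}
The function $Q$ is integrable with respect to any smooth orbifold volume form $dV$ on $Y$.
\end{lemma}

\begin{proof}
If $\Omega$ is a local generator of $mK_X$, then $Q\,dV$ is locally comparable to the pull-back of the measure $|\Omega\wedge\overline\Omega|^{1/m}$. On a log resolution of $X$, this measure has density comparable to $\prod_j|z_j|^{2a_j}$, where the $a_j$ are the discrepancies. Its mass is locally finite because $a_j>-1$.
\end{proof}

\section{The $L^1$ Bogomolov--Gieseker inequality}\label{sec-flow}

Throughout this section, $(Y,\w)$ is any compact K\"ahler orbifold of dimension $n\geq2$, and $\w\in2\pi A$.

\subsection{Main result}
Let $(E,\theta)$ be a Higgs orbi-bundle of rank $r$. Thus $\theta=\sum\theta_jdz^j$ is a holomorphic $\End E$-valued $1$-form with $\theta\wedge\theta=0$. Fix $\lambda\in\R$. For a Hermitian metric $H$ on $E$, with Chern curvature $F_H$ and adjoint $\theta^*$ of $\theta$, define the self-adjoint endomorphism
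\[
 \Phi_H=\im\Lambda\bigl(F_H+[\theta,\theta^*]\bigr)-\lambda\Id_E.
\]
Set $\Delta(E)=2c_2(E)-\frac{r-1}{r}c_1(E)^2$.

\begin{proposition}\label{prop-BG}
Every smooth Hermitian metric $H_0$ on $E$ satisfies
\[
 \Delta(E)\cdot A^{n-2}\geq-\frac{A^n}{n^2}\bigl(\Av_\w|\Phi_{H_0}|\bigr)^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-L1}, assuming Proposition~\ref{prop-BG}]
Let $E=\mO_Y\oplus T_Y$, so that $\Delta(E)=2c_2(Y)-\frac n{n+1}c_1(Y)^2$. For a tangent vector $\xi$, put
\[
 \theta(\xi)(a,\zeta)=\bigl(0,\,a\xi/\sqrt{n+1}\bigr).
\]
This is a Higgs field, since $\theta(\xi)\theta(\xi')=0$. Let $H_0$ be the direct sum of the trivial metric and $g$. In a unitary frame,
\[
 \im\Lambda[\theta,\theta^*]=\sum_j[\theta_j,\theta_j^*]=\frac1{n+1}\begin{pmatrix}-n&0\\0&\Id\end{pmatrix},
 \qquad
 \im\Lambda F_{H_0}=\begin{pmatrix}0&0\\0&\Ric\end{pmatrix},
\]
where $\Ric$ is viewed as an endomorphism of $T_Y$. For $\lambda=-\frac n{n+1}$ we get $\Phi_{H_0}=0\oplus(\Ric+\Id)$, whose norm is $|\Ric\w+\w|_\w$.
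\end{proof}

\subsection{Proof of Proposition~\ref{prop-BG}}
The next two lemmas are classical on manifolds \cite{Don85,Sim88}. We include proofs, which apply equally to orbifolds.

\begin{lemma}[Chern--Weil inequality]\label{lem-CW}
For every Hermitian metric $H$ on $E$,
\[
 \Delta(E)\cdot A^{n-2}\geq-\frac{A^n}{n^2}\Av_\w\bigl(|\Phi_H|^2\bigr).
\]
\end{lemma}

\begin{proof}
Adding $\theta+\theta^*$ to the Chern connection gives a connection with curvature $F_H+[\theta,\theta^*]+\p_H\theta+\bp\theta^*$. Let $R$ and $P$ be the trace-free parts of $\im(F_H+[\theta,\theta^*])$ and $\p_H\theta$. Then
\[
 4\pi^2\Delta(E)\cdot[\w]^{n-2}=\int_Y\bigl(2\tr(P\wedge P^*)-\tr(R\wedge R)\bigr)\wedge\w^{n-2}.
\]
The first term is nonnegative because $P$ has type $(2,0)$. For the second, $|\Lambda R|^2\leq n|R|^2$ gives
\[
 \tr(R\wedge R)\wedge\w^{n-2}=\frac{|\Lambda R|^2-|R|^2}{n(n-1)}\,\w^n\leq\frac{|\Lambda R|^2}{n^2}\,\w^n.
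\]
Finally, $\Lambda R$ is the trace-free part of $\Phi_H$, so $|\Lambda R|\leq|\Phi_H|$.
\end{proof}

\begin{lemma}[Heat flow]\label{lem-flow}
The equation $H^{-1}\p_tH=-\Phi_H$ with $H(0)=H_0$ has a smooth solution for all $t\geq0$. For each $\kappa>0$, the function $u=(|\Phi_{H(t)}|_{H(t)}^2+\kappa^2)^{1/2}$ satisfies $(\p_t-\Box)u\leq0$.
\end{lemma}

\begin{proof}
In a holomorphic frame, the equation reads
\begin{equation}\label{eq-local}
 \p_tH=\Box H-g^{j\bar k}(\p_{\bar k}H)H^{-1}(\p_jH)-H\bigl(\im\Lambda[\theta,\theta^*]-\lambda\Id\bigr).
\end{equation}
The last term contains no derivative of $H$. This is a semilinear parabolic system, so it has a solution on a maximal interval $[0,T)$.

Write $\Phi=\Phi_{H(t)}$. We have $\p_tF_H=-\bp\p_H\Phi$ and $\p_t\theta^*=-[\theta^*,\Phi]$. Hence, in normal coordinates and with Chern covariant derivatives,
\[
 \p_t\Phi=\sum_j\bigl(\nabla_{\bar j}\nabla_j\Phi-[\theta_j,[\theta_j^*,\Phi]]\bigr).
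\]
Since $\Phi$ is self-adjoint, $u^2=\tr\Phi^2+\kappa^2$, and therefore
\[
 2u(\p_t-\Box)u-2|\bp u|^2=(\p_t-\Box)\tr\Phi^2=-2|\bp\Phi|^2-2\sum_j\bigl|[\theta_j,\Phi]\bigr|^2.
\]
From $u\,\bp u=\tr(\Phi\,\bp\Phi)$ we get $|\bp u|\leq|\bp\Phi|$. Thus $(\p_t-\Box)u\leq0$.

Suppose that $T<\infty$. By the maximum principle $|\Phi|\leq C$, so
\[
 e^{-C|t-\tau|}H(\tau)\leq H(t)\leq e^{C|t-\tau|}H(\tau)\qquad(0\leq t,\tau<T).
\]
In particular $H$, $H^{-1}$ and $\p_tH$ are bounded. From now on, use the fixed norms and connection $\nabla$ given by $H_0$ and $\w$. Equation \eqref{eq-local} gives $|\nabla^*\nabla H|\leq C(1+|\nabla H|^2)$. Fix $p>2n$, and put $w=H(t)-H(\tau)$ for $\tau\leq t<T$. The elliptic $L^p$ estimate yields
\[
 \|w\|_{W^{2,p}}\leq C_1\|\nabla w\|_{L^{2p}}^2+C_\tau\leq C_2\|w\|_{L^\infty}\|w\|_{W^{2,p}}+C_\tau,
\]
where no constant depends on $t$, and only $C_\tau$ depends on $\tau$. The second step is the Gagliardo--Nirenberg inequality, obtained by integrating $\int|\nabla w|^{2p}$ by parts once and applying H\"older's inequality.

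Fix $\tau$ so close to $T$ that $C_2\|w\|_{L^\infty}\leq\frac12$ for all $t\in[\tau,T)$. Then $H(t)$ is bounded in $W^{2,p}$, hence in $C^1$. The parabolic $L^p$ and Schauder estimates for \eqref{eq-local} now bound all derivatives of $H$ up to time $T$. The solution thus extends beyond $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-BG}]
Take $H(t)$ and $u$ from Lemma~\ref{lem-flow}. Let $\tilde u$ solve $\p_t\tilde u=\Box\tilde u$ with $\tilde u(0)=u(0)$. The maximum principle gives $|\Phi_{H(t)}|\leq u(t)\leq\tilde u(t)$. Lemma~\ref{lem-CW}, applied to $H(t)$, shows that
\[
 \Delta(E)\cdot A^{n-2}\geq-\frac{A^n}{n^2}\Av_\w\bigl(\tilde u(t)^2\bigr)\qquad\text{for all }t\geq0.
\]
As $Y$ is compact and connected, $\tilde u(t)$ converges in $L^2$ to the constant $\Av_\w u(0)$, which is at most $\Av_\w|\Phi_{H_0}|+\kappa$. Let $t\to\infty$ and then $\kappa\to0$.
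\end{proof}

\section{$L^1$-approximate K\"ahler--Einstein metrics}\label{sec-metrics}

\begin{proposition}\label{prop-metrics}
Let $Y$ be a compact K\"ahler orbifold of dimension $n\geq2$. Let $D_\pm$ be effective $\Q$-divisors for which the function $Q$ defined by \eqref{eq-Q} is integrable. Let $A$ and $B$ be K\"ahler classes with $K_Y+B=A+D_+-D_-$. Then
\[
 \inf_{\w}\ \Av_\w|\Ric\w+\w|_\w\leq n\,\frac{(B+D_++D_-)\cdot A^{n-1}}{A^n},
\]
where $\w$ runs over the K\"ahler forms in $2\pi A$.
\end{proposition}

\subsection{Construction of the metrics}
Fix K\"ahler forms $\w_0\in2\pi A$ and $\beta\in2\pi B$. Scale the metrics on $\mO_Y(mD_\pm)$ so that $|s_\pm|^2\leq\frac12$, and denote their curvature forms by $m\Theta_\pm$, so that $\Theta_\pm\in2\pi D_\pm$. By the $\p\bp$-lemma, there is a smooth function $h$ with
\[
 \Ric\w_0+\w_0=\beta-\Theta_++\Theta_-+\ddb h.
\]
For $0<\vps<\frac12$, put
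\[
 \psi_\pm=\log(|s_\pm|^2+\vps),\qquad
 \rho_\pm=\frac{\vps}{|s_\pm|^2+\vps},\qquad
 \xi_\pm=\Theta_\pm+\frac1m\ddb\psi_\pm.
\]
In this section, $C$ denotes constants independent of $\vps$. With $D'$ the $(1,0)$-part of the Chern connection, differentiation gives
\begin{equation}\label{eq-xi}
 \xi_\pm=\frac{\vps\,\im\langle D's_\pm,D's_\pm\rangle}{m(|s_\pm|^2+\vps)^2}+\rho_\pm\Theta_\pm\geq-C\rho_\pm\w_0.
\end{equation}
Apply Theorem~\ref{thm-AY} with $G=h+(\psi_+-\psi_-)/m$. We obtain a K\"ahler form $\w_\vps=\w_0+\ddb\varphi$ with $\w_\vps^n=e^{\varphi+G}\w_0^n$, and hence
\begin{equation}\label{eq-Ricci}
 \Ric\w_\vps+\w_\vps=\beta-\xi_++\xi_-.
\end{equation}

\subsection{The energy estimate}
The next lemma shows that the negative parts of $\xi_\pm$ are small in $L^1(\w_\vps)$.

\begin{lemma}\label{lem-error}
We have $\displaystyle\lim_{\vps\to0}\int_Y\rho_\pm\,\w_0\wedge\w_\vps^{n-1}=0$.
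\end{lemma}

\begin{proof}
Consider the closed positive form $S=\sum_{j=0}^{n-2}\w_\vps^j\wedge\w_0^{n-1-j}$. It satisfies
\[
 \w_0\wedge\w_\vps^{n-1}-\w_0^n=\ddb\varphi\wedge S,\qquad
 \w_\vps^n-\w_0^n=\ddb\varphi\wedge(S+\w_\vps^{n-1}).
\]

We first bound the energy of $\varphi$. The inequality $x\leq e^x-1$ gives $\int(\varphi+G)\w_0^n\leq\int(\w_\vps^n-\w_0^n)=0$. Also $-\varphi e^\varphi\leq1$. Integrating by parts, we find
\begin{equation}\label{eq-energy-phi}
 \int_Y\im\p\varphi\wedge\bp\varphi\wedge S\leq\int_Y\varphi\,(\w_0^n-\w_\vps^n)\leq\int_Y(e^G-G)\,\w_0^n\leq C.
\end{equation}
The last bound holds because $\frac{a+\vps}{b+\vps}\leq\max(1,\frac ab)$ gives $e^G\leq e^h\max(1,Q)$, while $-G\leq-h-\frac1m\log|s_+|^2$. Both majorants are integrable and independent of $\vps$.

Now fix a sign and drop it from $s,\psi,\rho$. Put $\ell=\log(1/\vps)$. Then $0\leq-\psi\leq\ell$, and $C\w_0+\ddb\psi\geq0$ by \eqref{eq-xi}. Hence
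\begin{equation}\label{eq-energy-psi}
\begin{split}
 \int_Y\im\p\psi\wedge\bp\psi\wedge S&=\int_Y(-\psi)\,\ddb\psi\wedge S\\
 &\leq\ell\int_Y(C\w_0+\ddb\psi)\wedge S=C\ell\,(n-1)\int_Y\w_0^n.
\end{split}
\end{equation}
Using $-\psi\leq-\log|s|^2$ for the first term below, and Cauchy--Schwarz with \eqref{eq-energy-phi} and \eqref{eq-energy-psi} for the second, we obtain
\[
 \int_Y(-\psi)\,\w_0\wedge\w_\vps^{n-1}
 =\int_Y(-\psi)\,\w_0^n+\int_Y\im\p\psi\wedge\bp\varphi\wedge S\leq C(1+\sqrt\ell).
\]
Where $\psi\geq-\ell/2$, we have $\rho=\vps e^{-\psi}\leq\sqrt\vps$. Elsewhere, $\rho\leq1\leq-2\psi/\ell$. So $\rho\leq\sqrt\vps-2\psi/\ell$ on $Y$, and the integral in the statement is at most $C\sqrt\vps+C(1+\sqrt\ell)/\ell$. This tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-metrics}]
By \eqref{eq-xi}, $\xi_\pm$ is the difference of the semipositive forms $\xi_\pm+C\rho_\pm\w_0$ and $C\rho_\pm\w_0$. So \eqref{eq-Ricci} and \eqref{eq-trace} give
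\[
 \int_Y|\Ric\w_\vps+\w_\vps|_{\w_\vps}\,\w_\vps^n
 \leq n\int_Y\bigl(\beta+\xi_++\xi_-+2C(\rho_++\rho_-)\w_0\bigr)\wedge\w_\vps^{n-1}.
\]
The form $\beta+\xi_++\xi_-$ lies in $2\pi(B+D_++D_-)$, and the remaining term tends to $0$ by Lemma~\ref{lem-error}. Divide by $\int_Y\w_\vps^n=(2\pi)^nA^n$.
\end{proof}

\section{The Miyaoka--Yau inequality}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We return to the notation of Section~\ref{sec-prelim}. For $\delta,t>0$, the classes
\[
 B=\delta W+t\eta,\qquad A=L+B
\]
are K\"ahler by Lemma~\ref{lem-positivity}, and $K_Y+B=A+D_+-D_-$. Proposition~\ref{prop-metrics} applies by Lemma~\ref{lem-klt}. Together with Theorem~\ref{thm-L1}, it gives
\begin{equation}\label{eq-numerical}
 M\cdot A^{n-2}\geq-\frac{\bigl((B+D_++D_-)\cdot A^{n-1}\bigr)^2}{A^n}.
\end{equation}
Let $t\to0$. Then $A$ tends to $A_\delta=L+\delta W$, and $A_\delta^n\geq\delta^nW^n>0$. This class is pulled back from $X$, so $D_\pm\cdot A_\delta^{n-1}=0$ by \eqref{eq-exceptional}. Moreover $0\leq\delta W\cdot A_\delta^{n-1}\leq A_\delta^n$, since $L$ and $W$ are nef. Therefore
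\begin{equation}\label{eq-delta}
 M\cdot(L+\delta W)^{n-2}\geq-\delta\,W\cdot(L+\delta W)^{n-1}\qquad\text{for all }\delta>0.
\end{equation}

Put $v=v(K_X)$. If $v\geq n-2$, letting $\delta\to0$ gives $M\cdot L^{n-2}\geq0$. If $v<n-2$, then $L^k=0$ for $k>v$ by Lemma~\ref{lem-positivity}. The right side of \eqref{eq-delta} is then $O(\delta^{n-v})$, and the left side is
\[
 \binom{n-2}{v}\delta^{n-2-v}\,M\cdot L^v\cdot W^{n-2-v}+O(\delta^{n-1-v}).
\]
Divide by $\delta^{n-2-v}$ and let $\delta\to0$. In both cases $M\cdot L^i\cdot W^{n-2-i}\geq0$, which is \eqref{eq-main} by \eqref{eq-transfer}.
\end{proof}

\begin{remark}[Log canonical singularities]
Theorem~\ref{thm-main} remains true if $X$ is only log canonical, provided that it has quotient singularities in codimension $2$. Only Lemma~\ref{lem-klt} needs a substitute. On a common log resolution of $X$ and $Y$, the measures $Q\,dV$ and $dV$ have densities comparable to $\prod|z_j|^{2a_j}$ and $\prod|z_j|^{2b_j}$, with $a_j\geq-1$ and $b_j>-1$. Hence $Q^{1-\tau}$ is integrable for $0<\tau<1$. For small rational $\tau>0$, apply Proposition~\ref{prop-metrics} to the divisors $(1-\tau)D_\pm$ and the K\"ahler classes $A$ and $B-\tau(D_+-D_-)$. Letting $\tau\to0$ gives \eqref{eq-numerical}, and the rest of the proof is unchanged.
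\end{remark}

\begin{thebibliography}{99}

\bibitem{Aub78} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102} (1978), 63--95.

\bibitem{BS94} S.~Bando and Y.-T.~Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

\bibitem{BBGZ13} R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 179--245.

\bibitem{CGG24} B.~Claudon, P.~Graf and H.~Guenancia, \emph{Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 55--81.

\bibitem{Don85} S.~K.~Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) \textbf{50} (1985), 1--26.

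\bibitem{Eno88} I.~Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, in: Geometry and Analysis on Manifolds (Katata/Kyoto, 1987), Lecture Notes in Math. 1339, Springer, 1988, 118--126.

\bibitem{Fau19} M.~Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math. \textbf{37} (2019), 382--409.

\bibitem{GK20} P.~Graf and T.~Kirschner, \emph{Finite quotients of three-dimensional complex tori}, Ann. Inst. Fourier \textbf{70} (2020), 881--914.

\bibitem{GGK19} D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. \textbf{23} (2019), 2051--2124.

\bibitem{GKPT19} D.~Greb, S.~Kebekus, T.~Peternell and B.~Taji, \emph{The Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 1487--1535.

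\bibitem{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. \textbf{3} (2016), 508--542.

\bibitem{GP26} H.~Guenancia and M.~P\u{a}un, \emph{A complex analytic approach to orbifold Chern classes on singular varieties and its applications}, arXiv:2601.08627.

\bibitem{GT22} H.~Guenancia and B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. \textbf{26} (2022), 1435--1482.

\bibitem{IJZ26} M.~Iwai, S.~Jinnouchi and S.~Zhang, \emph{Semipositivity of the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

\bibitem{KO25} J.~Koll\'ar and W.~Ou, \emph{Orbifold modifications of complex analytic spaces}, arXiv:2512.20708.

\bibitem{LZZ17} J.~Li, C.~Zhang and X.~Zhang, \emph{Semi-stable Higgs sheaves and Bogomolov type inequality}, arXiv:1601.00729.

\bibitem{Liu20} W.~Liu, \emph{The Miyaoka--Yau inequality on smooth minimal models}, arXiv:2012.14096.

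\bibitem{Miy77} Y.~Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. \textbf{42} (1977), 225--237.

\bibitem{Ou25} W.~Ou, \emph{Orbifold Chern classes and Bogomolov--Gieseker inequalities}, arXiv:2512.22273.

\bibitem{Sim88} C.~T.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{TW15} G.~Tian and B.~Wang, \emph{On the structure of almost Einstein manifolds}, J. Amer. Math. Soc. \textbf{28} (2015), 1169--1209.

\bibitem{Yau77} S.-T.~Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\bibitem{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

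\bibitem{ZZZ25} C.~Zhang, S.~Zhang and X.~Zhang, \emph{The Miyaoka--Yau inequality for minimal K\"ahler klt spaces}, arXiv:2503.13365.

\end{thebibliography}

\end{document}
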